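# Computing the Energy Barrier Between Directed Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study energy barriers for directed curves in the plane, which model, for example, domain walls pinned by impurities. The barrier between two curves is set by the highest energy that must be passed when one is deformed into the other by local moves. Middleton proved in 1999 that computing it is NP-complete for self-avoiding loops, and left the directed case open. We compute the barrier between directed curves exactly, for arbitrary real energies, in quasi-polynomial time. The problem is therefore not NP-hard unless all of NP can be solved in quasi-polynomial time. The same holds for minimizing the maximum cumulative cost of a schedule under two-dimensional precedence constraints, which becomes NP-hard in dimension three. We treat a deformation as a surface and decide its existence by means of obstacles, each of which consists of two tightest curves that avoid shorter obstacles.

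## 1 Introduction

A domain wall in a thin magnet behaves like a curve that is pinned by impurities. The standard model for such a curve is a directed path in a plane with local energies [12]. Its position of least energy is a shortest path and is easy to compute. At low temperature, however, the curve spends long periods in other local minima. It leaves them by small local changes, and the time this takes is governed by the highest energy it has to pass on the way. The least possible value of this peak determines the *energy barrier* between two positions.

The same min-max question arises outside physics. The budget needed to run a set of jobs is the highest cumulative cost reached by a schedule. The memory needed to evaluate a task graph is the heaviest cut met by a topological order. When the underlying order is two-dimensional, both are barriers of a curve moving across a grid.

Middleton [16] proved that computing barriers is NP-complete for self-avoiding loops in the plane. He left open whether this also holds for a directed path in 1+1 dimensions. In this paper we show that it does not, unless NP has quasi-polynomial-time algorithms.

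**Definitions and Notation.** We consider *sites* $0,\dots,n$ and *levels* $1,\dots,m$. A *window* $[i,j]$, with $i<j$, is a range of sites. A *curve* on this window is a sequence $x=(x_i,\dots,x_j)$ of levels. Its restriction to a window $[i',j']\subseteq[i,j]$ is the *subcurve* $x[i',j']$. The *bond* between sites $k-1$ and $k$ has a table of real energies $f_k$, and the energy of a curve is

$$E(x)=\sum_{k=i+1}^{j} f_k(x_{k-1},x_k).$$

We require only that each table has the Monge property

$$f_k(a,b)+f_k(a',b')\le f_k(a,b')+f_k(a',b)\qquad\text{for } a\le a',\ b\le b'. \tag{1}$$

This covers $f_k(a,b)=V_k(b)+\varphi(b-a)$ for any potential $V_k$ and any convex elastic energy $\varphi$. It also covers lattice paths with arbitrary edge energies, see Section 5.

Two curves are *compatible* if they have the same window and agree at its two end sites. A *move* changes the level of one interior site by one. (A free endpoint is modelled by an extra site whose bond has energy zero.) A *sweep* is a sequence $c^0,\dots,c^T$ of compatible curves in which consecutive curves are equal or one move apart. Its *height* is $\max_t E(c^t)$. We write $H(x,y)$ for the minimum height of a sweep from $x$ to $y$, so the barrier from $x$ to $y$ is $H(x,y)-E(x)$.

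**Related Work.** Mikheev, Drossel and Kardar [17] compute upper and lower bounds on the barriers of a directed path in polynomial time. Exact computations explore the space of configurations explicitly [15]. We are not aware of an earlier exact algorithm that is subexponential in the length of the path. The undirected relative of the problem, homotopy height, is in NP and has an $O(\log n)$-approximation [7, 11].

Minimizing the maximum cumulative cost is NP-hard even for bipartite orders [21]. It is solvable in polynomial time for series-parallel orders [1] and for some bipartite classes, including convex ones [9, 21]. Directed cutwidth is polynomial on series-parallel digraphs [4] and has an $O(\log n)$-approximation in general [2].

A similar picture appears in the work of Buchin, Ophelders and Speckmann [6] on the Fréchet distance between moving curves. They view a monotone curve that changes over time as a surface. Such a surface exists unless a path of obstacles would have to puncture it, and it can then be built from the tightest curves that the obstacles allow. Their constraint is pointwise, so their obstacles can be read off the input. Our constraint bounds a sum along the whole curve, so the obstacles must first be defined, counted and found.

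We use several known ideas. The monotonicity statements of Section 2 are constructive versions of uncrossing arguments of Bienstock and Seymour [3] and Brightwell and Winkler [5], and of the retractions in [7]. Following the crossings of curves through a deformation and reconnecting them is in the spirit of Chambers and Liokumovich [8]. The halving in Section 3.2 resembles Gusfield's bound for parametric shortest paths [10]. The algorithm of Section 4 is a Knuth–Bendix completion [14].

### 1.1 Results

We compute $H(x,y)$ and an optimal sweep. The table lists our results. Running times count additions and comparisons and do not depend on the magnitude of the energies.

| Problem | Complexity |
|---|---|
| Barrier for curves with $n$ bonds and $m$ levels | $(nm)^{O(\log n)}$ |
| Barrier for directed paths in an $L\times L$ lattice | $L^{O(\log L)}$ |
| Minimum budget for $k$ jobs, order of dimension two | $k^{O(\log k)}$ |
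| Weighted directed cutwidth, planar $st$-graph on $k$ vertices | $k^{O(\log k)}$ |
| Minimum budget, order of dimension three | NP-hard |

In Section 2 we show that a curve can always leave a local minimum by moving in one direction only. In Section 3 we define obstacles as the minimal subcurves that allow this. The central observation is that each half of an obstacle is a tightest curve avoiding shorter obstacles. This bounds the number of obstacles independently of the energies.

Section 4 finds all obstacles and computes barriers from them. We derive the results for lattice paths, schedules and cutwidth in Section 5, and prove hardness in Section 6. We do not obtain a polynomial running time.

## 2 Monotone Sweeps

We first remove ties. Replace $f_k(a,b)$ by the pair $(f_k(a,b),\,b\,m^{n-k})$, add pairs componentwise, and compare them lexicographically. Property (1) is preserved, and the first component of the new value of $H$ is the old value. Now *distinct compatible curves have distinct energies*. We use only this fact and (1). Both survive reversing the order of the sites or of the levels, so each statement below has mirrored versions.

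We call a curve *lighter* than a compatible curve if it has smaller energy. For compatible curves, $\le$, $\wedge$ and $\vee$ denote sitewise comparison, minimum and maximum. Summing (1) over the bonds gives

$$E(x\wedge y)+E(x\vee y)\le E(x)+E(y). \tag{2}$$

For $x\le y$, the *box* $\langle x,y\rangle$ consists of the curves $z$ with $x\le z\le y$. Dynamic programming finds the lightest curve in a box in $O(nm^2)$ time.

A sweep is *ascending* if $c^0\le c^1\le\cdots$, *descending* if $c^0\ge c^1\ge\cdots$, and *monotone* in either case. Without repetitions, a monotone sweep has at most $nm$ moves. If $(c^t)$ is a sweep and $z$ is compatible with its curves, then $(c^t\wedge z)$ and $(c^t\vee z)$ are sweeps as well.

**Lemma 1.** *Let $c^0,\dots,c^T$ be an ascending sweep of height at most $h$, let $a\le c^T$, and let $g$ be the lightest curve in $\langle a,c^T\rangle$. Then $(c^t\wedge g)$ is an ascending sweep of height at most $h$ that ends in $g$.*

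*Proof.* The curve $c^t\vee g$ lies in $\langle a,c^T\rangle$, so $E(c^t\vee g)\ge E(g)$. By (2), $E(c^t\wedge g)\le E(c^t)$. ∎

**Lemma 2.** *Given a sweep $c^0,\dots,c^T$ of height at most $h$ with $c^t\ge c^0$ for all $t$, we can compute in polynomial time an ascending sweep of height at most $h$ from $c^0$ to a curve $g\ge c^T$ with $E(g)\le E(c^T)$.*

*Proof.* We maintain an ascending sweep of height at most $h$ from $c^0$ to a curve $g^t\ge c^t$ that is the lightest curve in $\langle c^t,g^t\rangle$. Initially $g^0=c^0$.

Let $g'=g^t\vee c^{t+1}$. If $g'\ne g^t$, then $c^{t+1}$ raises a site at which $c^t$ and $g^t$ agree. In that case $g'$ is one move above $g^t$, and $g^t\wedge c^{t+1}=c^t$. By (2),

$$E(g')\le E(g^t)+E(c^{t+1})-E(c^t)\le E(c^{t+1})\le h,$$

so we can append $g'$ to the sweep. In either case we then apply Lemma 1 with $a=c^{t+1}$, and let $g^{t+1}$ be the new last curve. The sweep still starts in $c^0$, because $g^{t+1}\ge c^{t+1}\ge c^0$. Finally, take $g=g^T$. ∎

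An *escape* from $x$ is a monotone sweep from $x$ to a curve $x'\ne x$ that is the lightest curve in the box spanned by $x$ and $x'$.

**Lemma 3.** *Given a sweep of height at most $h$ from $x$ to a lighter curve, we can compute in polynomial time an escape from $x$ of height at most $h$.*

*Proof.* Let $(c^t)$ be the sweep. Let $\tau$ be the first time at which $c^\tau\wedge x$ or $c^\tau\vee x$ is lighter than $x$. Such a time exists by (2), applied to the last curve. For $t<\tau$ both curves have energy at least $E(x)$, so by (2) both have energy at most $E(c^t)\le h$.

By symmetry, assume that $c^\tau\vee x$ is lighter than $x$. Lemma 2 turns $(c^t\vee x)_{t\le\tau}$ into an ascending sweep from $x$ to a lighter curve. Lemma 1 with $a=x$ turns that sweep into an escape. ∎

## 3 Obstacles

The *depth* $d(x)$ of a curve is the least $s$ such that some sweep from $x$ to a lighter curve has height at most $E(x)+s$. If there is no lighter compatible curve, then $d(x)=\infty$. A sweep of a subcurve $y$ is also a sweep of $x$ in which the other sites stay in place, so $d(x)\le d(y)$.

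An *obstacle* is a curve of finite depth all of whose proper subcurves have larger depth. By Lemma 3, an obstacle $x$ has an escape of height $E(x)+d(x)$. We call the obstacle ascending or descending according to the direction of one such escape.

**Lemma 4.** *A curve has depth greater than $s$ if and only if none of its subcurves is an obstacle of depth at most $s$.*

*Proof.* A curve is no deeper than its subcurves. If its depth is finite, then a shortest subcurve of the same depth is an obstacle. ∎

### 3.1 Surfaces and Tightest Curves

Draw the curves of a sweep in space, with axes for site, level and time. They form a surface. A fixed curve $z$, drawn at all times, forms a wall. If $z$ enters the swept region and leaves it again, then the wall cuts the surface along a path between two boundary points. By walking along this path and exchanging the tails of $z$ and the sweep, we show that $z$ cannot be deep.

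**Lemma 5.** *Let $x$ be an ascending obstacle on $[i,j]$. Let $z$ be a curve on $[i,k]$, with $k\le j$, that agrees with $x$ at the sites $i$, $i+1$ and $k$. Suppose that $z\neq x[i,k]$, and that $z_a>x_a$ at the first site $a$ where they differ. Then $d(z)\le d(x)$.*

*Proof.* Let $s=d(x)$, and let $c^0=x,\dots,c^T$ be an ascending escape of height $E(x)+s$. Let $b$ be the first site after $a$ with $z_b\le x_b$. Then $i+2\le a<b\le k$. For $a-1\le l\le b-1$ and $0\le t\le T$, define

$$P(l,t)=(z_i,\dots,z_l,\ c^t_{l+1},\dots,c^t_j),\qquad Q(l,t)=(c^t_i,\dots,c^t_l,\ z_{l+1},\dots,z_k).$$

The curve $P(l,t)$ is compatible with $x$, and $Q(l,t)$ is compatible with $z$. Call $(l,t)$ a *crossing* if the numbers $c^t_l-z_l$ and $c^t_{l+1}-z_{l+1}$ are neither both positive nor both negative. At a crossing, (1) applied to the bond between $l$ and $l+1$ gives

$$E(P(l,t))+E(Q(l,t))\le E(c^t)+E(z). \tag{3}$$

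We walk through pairs $(l,t)$. The walk starts at $(a-1,0)$, where $P=x$ and $Q=z$. Whenever it arrives at a new value of $l$, we have $c^t_l=z_l$, and it continues as follows.

a) If $l+1<b$, increase $t$ step by step while $c^t_{l+1}<z_{l+1}$, or decrease it while $c^t_{l+1}>z_{l+1}$. Once the two levels are equal, go to $(l+1,t)$, which changes neither $P$ nor $Q$. Since $c^0_{l+1}<z_{l+1}$, this can fail only by reaching $t=T$. In that case, stop.

b) If $l+1=b$, decrease $t$ step by step to $0$, and stop.

While $t$ increases, we have $c^t_l\ge z_l$ and $c^t_{l+1}\le z_{l+1}$, because the escape is ascending. While $t$ decreases, we have the opposite inequalities. In case b) this uses $c^t_b\ge x_b\ge z_b$. So every pair on the walk is a crossing. Along the walk, $P$ and $Q$ each form a sweep. The sweep of $P$ never moves site $i+1$, because $l\ge i+1$.

At the end of the walk, $P$ is lighter than $x$ or $Q$ is lighter than $z$. If we stop in case a), this follows from (3) and $E(c^T)<E(x)$. If we stop in case b), then (3) gives $E(P)+E(Q)\le E(x)+E(z)$. Moreover $P\ne x$, as they differ at site $a$, so $E(P)\ne E(x)$ and the claim follows.

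Consider the first moment at which one of the two curves becomes lighter in this way. Before that moment $E(P)\ge E(x)$ and $E(Q)\ge E(z)$. Together with (3) and $E(c^t)\le E(x)+s$, this yields

$$E(P)\le E(x)+s\qquad\text{and}\qquad E(Q)\le E(z)+s.$$

If $P$ becomes lighter than $x$, then its sweep shows that $d(x[i+1,j])\le s$. This is impossible, since $x$ is an obstacle. Hence $Q$ becomes lighter than $z$, and its sweep shows that $d(z)\le s$. ∎

**Lemma 6.** *Let $x$ be an ascending obstacle on $[i,j]$, and let $i<k<j$. Among the curves on $[i,k]$ that agree with $x$ at the sites $i$, $i+1$ and $k$ and contain no obstacle of depth at most $d(x)$, the curve $x[i,k]$ is the lexicographically largest.*

*Proof.* The proper subcurve $x[i,k]$ has depth greater than $d(x)$. By Lemma 5, every lexicographically larger curve with these three levels has depth at most $d(x)$. Now apply Lemma 4. ∎

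By symmetry, $x[k,j]$ has the same description, with the sites read from right to left. For a descending obstacle, both parts are lexicographically smallest.

### 3.2 Counting Obstacles

There may be exponentially many values that a depth could take. However, Lemma 6 uses $d(x)$ only to select a set of shorter obstacles, so only the rank of $d(x)$ among their depths matters.

**Theorem 7.** *There are at most $(6nm^5)^{\lceil\log_2 n\rceil}$ obstacles.*

*Proof.* Let $N(\ell)$ be the maximum, over all windows with at most $\ell$ bonds, of the number of obstacles inside that window. Then $N(1)=0$.

Split a window with at most $2\ell$ bonds at a site $k$ into two halves with at most $\ell$ bonds each. At most $2N(\ell)$ obstacles lie inside a half. Any other obstacle $x$ has a window $[i,j]$ with $i<k<j$. We label it with:

- its direction and the sites $i$ and $j$;
- the levels $x_i$, $x_{i+1}$, $x_k$, $x_{j-1}$ and $x_j$;
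- the number of obstacles that lie inside a half and have depth at most $d(x)$.

The last number determines *which* obstacles inside the halves have depth at most $d(x)$. By Lemma 6 and its mirrored versions, the label then determines $x[i,k]$ and $x[k,j]$. So distinct obstacles have distinct labels, and

$$N(2\ell)\le 2N(\ell)+2\ell^2m^5\,(2N(\ell)+1).$$

For $A(\ell)=2N(\ell)+1$ this gives $A(2\ell)\le 6\ell^2m^5A(\ell)$, with $A(1)=1$. For $q=\lceil\log_2 n\rceil$ we obtain $A(2^q)\le(6m^5\,2^{q-1})^q\le(6nm^5)^q$. ∎

## 4 Finding the Obstacles

A *rule* is an escape from some curve $y$, which we call its *pattern*. The *cost* of the rule is the height of the escape minus $E(y)$. The rule is *exact* if $y$ is an obstacle and the cost equals $d(y)$.

The *basic* rules are the single moves that make a curve on three sites lighter. They are exact and have cost zero. A curve has depth zero exactly if some move makes it lighter, so the patterns of the basic rules are precisely the obstacles of depth zero.

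A rule is *applicable to $x$ at height $h$* if its pattern is a subcurve of $x$ and $E(x)$ plus its cost is at most $h$. Applying it means performing its escape inside $x$. This is an escape from $x$ of height at most $h$. A curve to which no rule is applicable is *irreducible* at height $h$.

We call a set of rules *adequate* for a window $W$ and a height $h$ if:

- it contains the basic rules, and all its rules are exact;
- every obstacle on a proper subwindow of $W$ has a rule;
- every obstacle $y$ on $W$ with $E(y)+d(y)<h$ has a rule.

### 4.1 Reducing a Curve

To *reduce* a curve at height $h$, we apply rules until it is irreducible. Each step lowers the energy, but with arbitrary energies this gives no useful bound on the number of steps. We therefore always choose an applicable rule of smallest cost. We break ties in favour of ascending rules, and otherwise in a fixed way.

**Lemma 8.** *Let $x'$ be the last curve of an ascending escape from $x$. If there is a descending sweep of height at most $E(x')+\theta$ from $x'$ to a lighter curve, then there is one of height at most $E(x)+\theta$ from $x$ to a lighter curve.*

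*Proof.* Let $(c^t)$ be the sweep from $x'$. The curve $c^t\vee x$ lies in $\langle x,x'\rangle$, so its energy is at least $E(x')$. By (2), $E(c^t\wedge x)-E(x)\le E(c^t)-E(x')$. Hence $(c^t\wedge x)$ is the required sweep. ∎

**Lemma 9.** *If a set of $R$ rules is adequate for $W$ and $h$, then reducing a curve on $W$ at height $h$ takes at most $2Rnm$ moves.*

*Proof.* We first show that a step from a curve $c$ always has cost $d(c)$. By Lemma 4, $c$ contains an obstacle $y$ with $d(y)=d(c)$. If $y$ has a rule, then no rule with a pattern in $c$ is cheaper. Otherwise, adequacy implies $y=c$ and $E(c)+d(c)\ge h$. Every pattern in $c$ is then a proper subcurve and has larger depth, so no step is made.

Divide the steps into maximal runs of equal direction. Each run is a monotone sweep and has at most $nm$ moves. Give a run the *key* (cost of its first step, direction), ordered lexicographically with ascending before descending. There are at most $2R$ keys, so it suffices to show that keys strictly increase.

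Let a run start at $c$, and let the next run start with a step of cost $\theta$. Apply Lemma 8, or its mirrored version, to the steps of the first run in reverse order. We obtain a monotone sweep of height at most $E(c)+\theta$ from $c$ to a lighter curve, in the direction opposite to the first run. Hence $d(c)\le\theta$. If $d(c)<\theta$, the key increases.

If $d(c)=\theta$, then $c$ reaches lighter curves by both an ascending and a descending sweep of height exactly $E(c)+\theta$. Only one compatible curve has this energy, so it lies on both sweeps and must equal $c$. Thus $\theta=0$, and basic rules of both directions are applicable to $c$. By our choice of ties the first run is ascending, and again the key increases. ∎

### 4.2 Resolving Overlaps

Two distinct rules form an *overlap* if their patterns have at least two sites in common and agree on all common sites. Let $z$ be the union of the two patterns. The *window* of the overlap is that of $z$, and its *height* is $E(z)$ plus the larger of the two costs. Its *sides* are the two curves obtained by applying one of the rules to $z$.

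The algorithm starts with the basic rules and handles the windows in order of increasing length. For each window it handles the overlaps on that window in order of increasing height, including overlaps that arise along the way. It *resolves* an overlap of height $h$ as follows.

1. Reduce both sides at height $h$, obtaining curves $p$ and $q$. If $p=q$, the overlap is resolved.
2. Otherwise, the two reductions and the escapes of the two rules form a sweep of height at most $h$ between $p$ and $q$. Use Lemma 3 to compute an escape from the heavier of $p$ and $q$. Add this escape as a new rule, and return to step 1.

**Lemma 10.** *While the algorithm handles overlaps of height $h$ on $W$, the rules are adequate for $W$ and $h$. Once these overlaps are resolved, any two curves on $W$ that are joined by a sweep of height at most $h$ reduce to the same curve at height $h$. In the end, every obstacle has a rule.*

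*Proof.* We use induction over the windows, and for each window over $h$. Only finitely many heights matter. Indeed, the height of an overlap on $W$ is the energy of a curve on $W$, and so is $E(y)+d(y)$ for an obstacle $y$ on $W$. For the smallest such height, adequacy follows from the statement for shorter windows. Assume now that the rules are adequate when the algorithm reaches height $h$.

*New rules are exact.* Let $x$ be the pattern of a rule added at height $h$. Then $E(x)+d(x)\le h$, and $x$ was irreducible at height $h$. By Lemma 4, $x$ contains an obstacle $y$ of depth $d(x)$. If $y\neq x$ or $E(x)+d(x)<h$, then $y$ would have had an applicable rule. So $x$ is an obstacle with $E(x)+d(x)=h$, and the new rule is exact. All other patterns in $x$ are proper subcurves and have larger depth. Hence the new overlaps on $W$ have height greater than $h$, and the order of processing is respected.

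*The irreducible curve is unique.* Suppose that all overlaps on $W$ of height at most $h$ are resolved, and that two distinct rules are applicable to $x$ at height $h$. We show that the two results can be brought to a common curve by applying rules at height $h$.

If the patterns share at most one site, then neither rule changes the pattern of the other. Each rule lowers the energy, so the other remains applicable, and the two orders give the same curve. Otherwise, the rules form an overlap whose union $z$ is a subcurve of $x$. Its height $h'$ satisfies $E(x)-E(z)+h'\le h$. This overlap has been resolved, because it has a shorter window or has window $W$ and $h'\le h$. The steps that brought its sides together at height $h'$ are applicable inside $x$ at height $h$.

Every step lowers the energy, so every sequence of steps is finite. Newman's lemma [19] now states that all maximal sequences of steps from a given curve end in the same irreducible curve. If two curves of energy at most $h$ are one move apart, then a basic rule takes the heavier one to the lighter one. So the irreducible curve is the same for all curves in a sweep of height at most $h$.

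*No obstacle is missed.* Let $x$ be an obstacle on $W$ with $E(x)+d(x)=h$. It is joined to a lighter curve by a sweep of height $h$, so by the above it is not irreducible. An applicable rule has a pattern in $x$ of depth at most $d(x)$, and this pattern can only be $x$. So $x$ has a rule, and the rules are adequate for the next height. ∎

### 4.3 Computing the Barrier

**Theorem 11.** *For compatible curves $x$ and $y$, the value $H(x,y)$ and a sweep of that height can be computed deterministically in $(nm)^{O(\log n)}$ time.*

*Proof.* Let $N$ be the number of obstacles. An obstacle has at most two basic rules, or else receives a single rule in step 2. So there are at most $2N$ rules and $4N^2$ overlaps, and step 1 is executed $O(N^2)$ times. By Lemmas 3, 9 and 10, each execution of steps 1 and 2 takes time polynomial in $N$, $n$ and $m$. Theorem 7 gives the time bound for finding all rules.

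Let $h\ge\max(E(x),E(y))$. By Lemma 10, if $H(x,y)\le h$, then $x$ and $y$ reduce to the same curve at height $h$. Conversely, if they do, then the two reductions form a sweep of height at most $h$ from $x$ to $y$.

It remains to find the smallest such $h$. Reduce $x$ and $y$ once with $h=\infty$, and record the value $E(c)+d(c)$ for each step from a curve $c$. The reduction at a finite height $h$ is the initial part of this reduction, up to the first step whose value exceeds $h$. So $H(x,y)$ is either $\max(E(x),E(y))$ or one of the recorded values. By Lemma 9 there are $O(Nnm)$ such values, and we test them all. ∎

**Remark.** Every number used by the algorithm is a sum or difference of $O(n)$ table entries. For integer or rational energies in binary, the bit complexity therefore exceeds the bound of Theorem 11 only by a polynomial factor.

## 5 Lattice Paths and Schedules

In this section we number the levels from zero. Consider a lattice of $L\times L$ squares with a real energy on each edge. (Vertex energies can be added to the incoming edges.) A directed path runs from the bottom-left to the top-right corner by steps to the right and upwards. A move flips it across one square.

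**Corollary 12.** *The energy barrier between two directed lattice paths can be computed in $L^{O(\log L)}$ time. Hence deciding whether it is at most a given value is not NP-hard, unless every problem in NP can be solved in quasi-polynomial time.*

*Proof.* Let $n=2L$, and let $x_k$ be the number of upward steps among the first $k$ steps. The lattice paths are the curves with $x_0=0$, $x_n=L$ and all increments in $\{0,1\}$. Moves between such curves are exactly the flips.

Let $g_k(a,b)$ be the energy of the edge used by a $k$-th step from level $a$ to level $b$, or zero if there is no such edge. Let $G$ be the largest absolute edge energy, and let $M=2nG+1$. Set

$$f_k(a,b)=g_k(a,b)+M\,(b-a)(b-a-1).$$

It suffices to check (1) for $a'=a+1$ and $b'=b+1$, where the second term leaves a margin of $2M\ge4G$. Lattice paths keep their energy, which is at most $nG$. All other compatible curves have energy at least $2M-nG>nG$. Any two lattice paths are joined by flips, so an optimal sweep contains only lattice paths. Now apply Theorem 11. ∎

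Next consider $k$ jobs with real costs $c_1,\dots,c_k$ and a partial order $\prec$. A *schedule* is a linear extension of $\prec$. Its *budget* is the largest total cost of a prefix, including the empty prefix. The order has *dimension at most two* if the jobs can be numbered so that, for some permutation $\pi$, we have $i\prec j$ exactly when $i<j$ and $\pi(i)<\pi(j)$. Such a numbering and permutation can be found in polynomial time [20].

**Corollary 13.** *For an order of dimension at most two, a schedule of minimum budget can be computed in $k^{O(\log k)}$ time.*

*Proof.* Use the sites $0,\dots,k+1$ and the levels $0,\dots,k$, with both end sites at level zero. Job $i$ is *done* in a curve $x$ if $x_i\ge\pi(i)$. Let $C=\sum_i|c_i|$, and define

$$E(x)=\sum_{i\text{ done}}c_i+(2C+1)\sum_{i=2}^{k}\max(0,\,x_i-x_{i-1}).$$

This energy satisfies (1). Call $x$ *valid* if $x_1\ge\dots\ge x_k$. In a valid curve, the done jobs form a set that is closed under predecessors, and the energy is their total cost. Invalid curves have energy greater than $C$. We consider sweeps from the curve with all interior levels $0$ to the curve with all interior levels $k$.

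A schedule yields such a sweep. For a prefix $D$, let $x(D)_i=\max\{\pi(j):j\in D,\ j\ge i\}$, or zero if there is no such $j$. This curve is valid, and its done jobs are exactly $D$. We pass from one prefix to the next, and from the last prefix to the final curve, by raising the sites to their new levels from left to right. All intermediate curves are valid, and their done jobs form one of the two prefixes. So the height of the sweep equals the budget.

Conversely, compute a sweep of minimum height by Theorem 11, and make it ascending by Lemma 2. Its height is at most $C$, so all its curves are valid. The order in which the jobs become done is a schedule whose budget equals the height. ∎

The *directed cutwidth* of an edge-weighted acyclic digraph is the minimum, over all topological orders, of the largest total weight of the edges leaving a prefix. A *planar $st$-graph* is an acyclic plane digraph with one source and one sink, both on the outer face.

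**Corollary 14.** *The directed cutwidth of an edge-weighted planar $st$-graph on $k$ vertices can be computed in $k^{O(\log k)}$ time.*

*Proof.* The reachability order of a planar $st$-graph has dimension at most two [13]. Let the cost of a vertex be its outgoing weight minus its incoming weight. The cost of a prefix is then the weight leaving it, and Corollary 13 applies. ∎

## 6 Hardness

Corollary 13 is unlikely to extend to higher dimension. We show this by a short reduction from Partition, similar in spirit to the hardness proof for the cutwidth of weighted trees [18].

**Theorem 15.** *Computing the minimum budget is NP-hard for orders of dimension at most three.*

*Proof.* Let $a_1,\dots,a_k$ be positive integers with sum $2A$. For each $i$ create jobs $p_i$, $q_i$ and $r_i$ with costs $4A$, $a_i-4A$ and $-2a_i$. Add jobs $u$, $v$ and $w$ with costs $5A$, $2A$ and $-6A$. The order is generated by

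$$p_i\prec q_i\prec r_i,\qquad u\prec r_i,\qquad u\prec v\prec w.$$

Its cover graph is a tree, so its dimension is at most three [22]. We claim that a budget of $6A$ suffices exactly if some subset of the $a_i$ has sum $A$.

Given such a subset $S$, run $p_i,q_i$ for each $i\in S$ in turn. Then run $u$, the jobs $r_i$ with $i\in S$, and $v$ and $w$. The total cost never exceeds $6A$ and is now zero. Finish with $p_i,q_i,r_i$ for each remaining $i$ in turn.

Conversely, take a schedule of budget at most $6A$. Just before $u$, the total cost is at most $A$, and only jobs $p_i$ and $q_i$ have run. So every $p_i$ that has run has been followed by its $q_i$, and the corresponding numbers $a_i$ have a sum $\sigma\le A$. After $u$, the total stays at least $5A-\sigma\ge4A$ until $v$ or a new job $p_i$ is run. A new $p_i$ would exceed the budget, so $v$ comes first. Just after $v$ the total is at least $7A-\sigma$, which forces $\sigma\ge A$. ∎

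## 7 Conclusion

We showed that exact energy barriers between directed curves can be computed in quasi-polynomial time for arbitrary energies. This answers Middleton's question in the negative, provided that NP has no quasi-polynomial-time algorithms, as follows for instance from the Exponential Time Hypothesis.

It remains open whether polynomial time is possible. Our algorithm is polynomial in the size of the input and the number of obstacles, but we do not know whether the bound of Theorem 7 is close to the truth.

Lemma 5 relies on the fixed end sites of an obstacle and on the fact that curves never turn back. Extending the count to closed directed curves on a cylinder, or to the homotopy height of undirected plane graphs with arbitrary weights, therefore needs a further idea.

## References

1. H. M. Abdel-Wahab and T. Kameda. Scheduling to minimize maximum cumulative cost subject to series-parallel precedence constraints. *Operations Research* 26, 1978.
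2. A. Anand. Greedy region growing: improved approximations for cutwidth, pathwidth, flow-expander decomposition, and more. arXiv:2610.17237, 2026.
3. D. Bienstock and P. Seymour. Monotonicity in graph searching. *Journal of Algorithms* 12, 1991.
4. H. L. Bodlaender, L. Jaffke and J. A. Telle. Typical sequences revisited: computing width parameters of graphs. In *Proc. STACS*, 2020.
5. G. R. Brightwell and P. Winkler. Submodular percolation. *SIAM Journal on Discrete Mathematics* 23, 2009.
6. K. Buchin, T. Ophelders and B. Speckmann. Computing the similarity between moving curves. arXiv:1507.03819, 2015.
7. E. W. Chambers, A. de Mesmay and T. Ophelders. On the complexity of optimal homotopies. In *Proc. SODA*, 2018.
8. G. R. Chambers and Y. Liokumovich. Converting homotopies to isotopies and dividing homotopies in half in an effective way. *Geometric and Functional Analysis* 24, 2014.
9. M. Gottschau, F. Happach, M. Kaiser and C. Waldmann. Budget minimization with precedence constraints. arXiv:1905.13740, 2019.
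10. D. Gusfield. *Sensitivity analysis for combinatorial optimization.* PhD thesis, University of California, Berkeley, 1980.
11. S. Har-Peled, A. Nayyeri, M. Salavatipour and A. Sidiropoulos. How to walk your dog in the mountains with no magic leash. *Discrete & Computational Geometry* 55, 2016.
12. D. A. Huse and C. L. Henley. Pinning and roughening of domain walls in Ising systems due to random impurities. *Physical Review Letters* 54, 1985.
13. T. Kameda. On the vector representation of the reachability in planar directed graphs. *Information Processing Letters* 3, 1975.
14. D. E. Knuth and P. B. Bendix. Simple word problems in universal algebras. In *Computational Problems in Abstract Algebra*, Pergamon, 1970.
15. A. B. Kolton, A. Rosso, T. Giamarchi and W. Krauth. Creep dynamics of elastic manifolds via exact transition pathways. *Physical Review B* 79, 2009.
16. A. A. Middleton. Computational complexity of determining the barriers to interface motion in random systems. *Physical Review E* 59, 1999.
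17. L. V. Mikheev, B. Drossel and M. Kardar. Energy barriers to motion of flux lines in random media. *Physical Review Letters* 75, 1995.
18. B. Monien and I. H. Sudborough. Min cut is NP-complete for edge weighted trees. *Theoretical Computer Science* 58, 1988.
19. M. H. A. Newman. On theories with a combinatorial definition of "equivalence". *Annals of Mathematics* 43, 1942.
20. A. Pnueli, A. Lempel and S. Even. Transitive orientation of graphs and identification of permutation graphs. *Canadian Journal of Mathematics* 23, 1971.
21. A. Rafiey, J. Kinne, J. Maňuch and A. Rafiey. Ordering with precedence constraints and budget minimization. arXiv:1507.04885, 2015.
22. W. T. Trotter and J. I. Moore. The dimension of planar posets. *Journal of Combinatorial Theory, Series B* 22, 1977.
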